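\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\cha}{char}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[De-bordering by Cramer's rule]{De-bordering strength and partition rank\\ by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Draisma, Lampert and Ziegler proved that the partition rank of a
tensor over an arbitrary field is bounded by a polynomial in its border
partition rank. They deduced the same for the strength of a form, in
characteristic zero or larger than the degree. We give a short proof
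that uses only linear algebra: we find a linear dependence among the
values of the tensor on a grid of generic vectors, and read off a
decomposition from its multilinear part. For $m$-tuples, the proof
improves the factor $m^3$ in their bounds to $m$. We also show that over
imperfect fields the polynomial bound cannot be made linear.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a field $K$, an algebraic closure $\ol{K}$, and an integer $d\geq 2$.
Let $f\in K[x_1,\ldots,x_N]_d$ be a form of degree $d$. The following
invariant goes back to Schmidt \cite{Sch85}, and its name to
Ananyan--Hochster \cite{AH20}.

\begin{de}
The {\em strength} $s_K(f)$ is the least $r$ such that
$f=a_1b_1+\cdots+a_rb_r$ for some forms $a_s,b_s$ of positive degree
with coefficients in $K$.
\end{de}

\subsection{Strength and field extensions}

Allowing coefficients from a larger field can shorten such an
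expression.

\begin{ex}
The cubic $x_1^3-2x_2^3$ is irreducible over $\QQ$ and reducible over
$\mathbb{R}$. So its strength is $2$ over the first field and $1$ over
the second.
\end{ex}

Geometric arguments naturally control $s_{\ol{K}}(f)$, whereas
arithmetic applications such as those in \cite{Sch85} involve $s_K(f)$.
One therefore wants to bound the latter by the former.

\subsection{De-bordering strength}

Even over $\ol{K}$, the forms of strength at most $r$ need not
constitute a closed set \cite{BBOV22}. This leads to a third invariant.

\begin{de}
The {\em border strength} $\ul{s}(f)$ is the least $r$ such that $f$
belongs to the Zariski closure of
$\{g\in\ol{K}[x_1,\ldots,x_N]_d \mid s_{\ol{K}}(g)\leq r\}$.
\end{de}

Clearly $\ul{s}(f)\leq s_{\ol{K}}(f)\leq s_K(f)$. Our purpose is to give
a short proof of the following converse, which is the main theorem of
Bik--Draisma--Lampert--Ziegler \cite{BDLZ25}. We write $A\ll_d B$ if
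$A\leq CB$ for a constant $C$ that depends on $d$ alone.

\begin{thm}\label{thm:strength}
Let $\cha(K)=0$ or $\cha(K)>d$, and put $r:=\ul{s}(f)$. Then
$s_K(f)\ll_d r^{d-1}$ if $K$ is infinite, and
$s_K(f)\ll_d r^{d-1}\log(r+1)$ if $K$ is finite. In particular, these
bounds also hold with $r:=s_{\ol{K}}(f)$.
\end{thm}

\subsection{Forms as polynomials in their derivatives}

Denote by $D(f)$ the $K$-span of the partial derivatives of $f$ of
orders $1,\ldots,d-1$. The next statement appears in \cite{BDLZ25} as a
by-product, with $r^d$ in place of $r^{d-1}$. A variant of our argument
recovers it.

\begin{thm}\label{thm:Df}
In the setting of Theorem~\ref{thm:strength}, $f$ is a polynomial over
$K$ in $\ll_d r^{d-1}$ elements of $D(f)$ if $K$ is infinite, and in
$\ll_d r^{d-1}\log(r+1)$ such elements if $K$ is finite.
\end{thm}

\subsection{Connections to the literature}

Adiprasito--Kazhdan--Ziegler \cite{AKZ21} conjectured that passing to
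$\ol{K}$ changes partition rank, the multilinear counterpart of
strength, by at most a factor depending on $d$. Progress was made by
Cohen--Moshkovitz \cite{CM23}, Moshkovitz--Zhu \cite{MZ22} and
Baily--Lampert \cite{BL24}, among others. Chen--Ye have recently proved
the conjecture for infinite perfect fields \cite{CY26a} and, by way of
analytic rank, for finite fields \cite{CY24,CY26b}. Their results bound
partition rank linearly by geometric rank, which is lower semicontinuous
\cite{KMZ20}. Hence over perfect fields they give
Theorem~\ref{thm:strength} with a linear bound.

Those arguments are considerably longer than the one below, and they do
not yield Theorem~\ref{thm:strength} for all fields. In fact, linear
bounds fail over some imperfect fields; see
Proposition~\ref{prop:Lower}. The only earlier proof of the full theorem
that we know is that of \cite{BDLZ25}, which builds on work of
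Bik--Draisma--Eggermont \cite{BDE19}. We compare the two proofs in
\S\ref{ssec:Overview}.

\subsection{De-bordering collective strength}

\begin{de}\label{de:Collective}
For an $m$-tuple $\ul{f}=(f_1,\ldots,f_m)$ of forms of degree $d$, let
$s_K(\ul{f})$ be the least value of $s_K(\sum_i\gamma_if_i)$ for
$\gamma\in K^m\setminus\{0\}$. Let $\ul{s}(\ul{f})$ be the least $r$
such that $\ul{f}$ belongs to the Zariski closure of the set of
$m$-tuples $\ul{g}$ over $\ol{K}$ with $s_{\ol{K}}(\ul{g})\leq r$.
\end{de}

\begin{thm}\label{thm:collectivestrength}
Let $\cha(K)=0$ or $\cha(K)>d$, and put $r:=\ul{s}(\ul{f})$. Then
$s_K(\ul{f})\ll_d mr^{d-1}$ if $K$ is infinite, and
$s_K(\ul{f})\ll_d mr^{d-1}\log(r+m)$ if $K$ is finite.
\end{thm}

Theorem~\ref{thm:strength} is the case $m=1$.

\subsection{De-bordering (collective) partition rank}

Here the characteristic is arbitrary. Let $V_1,\ldots,V_d$ be
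finite-dimensional $K$-vector spaces with chosen bases, and let $v_j$ be
the vector of coordinates on $V_j$. For
$I\subseteq[d]:=\{1,\ldots,d\}$, put $v_I:=(v_j)_{j\in I}$ and
$I^c:=[d]\setminus I$. The ring $K[v]:=K[v_1,\ldots,v_d]$ is graded by
the degrees in the $d$ blocks of variables. We call a polynomial
{\em $I$-linear} if it is homogeneous of degree $1$ in $v_j$ for
$j\in I$ and of degree $0$ in the other blocks. By a {\em tensor} we mean
a $[d]$-linear polynomial.

\begin{de}[\cite{Nas20}]
The {\em partition rank} $\prk_K(t)$ of a tensor $t$ is the least $r$
such that
\begin{equation}\label{eq:Prk}
t=\sum_{s=1}^r a_sb_s,
\end{equation}
where $a_s\in K[v]$ is $I_s$-linear, $b_s\in K[v]$ is $I_s^c$-linear,
and $\emptyset\neq I_s\subsetneq[d]$. For an $m$-tuple
$\ul{t}=(t_1,\ldots,t_m)$ of tensors, $\prk_K(\ul{t})$ and the
{\em border partition rank} $\ul{\prk}(\ul{t})$ are obtained from this
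as in Definition~\ref{de:Collective}.
\end{de}

By swapping $a_s$ and $b_s$ where necessary, we always arrange that
$I_s\subseteq[d-1]$.

\begin{thm}\label{thm:collectiveprank}
Let $K$ be any field and assume that $\ul{\prk}(\ul{t})\leq r$. Let $e$
be the least positive integer with $|K|^e\geq m(r+1)^{d-1}$, so that
$e=1$ for infinite $K$. Then
\[ \prk_K(\ul{t})\leq e\,m\,(r+2)^{d-1}. \]
Consequently, $\prk_K(\ul{t})\ll_d mr^{d-1}$ if $K$ is infinite, and
$\prk_K(\ul{t})\ll_d mr^{d-1}\log(r+m)$ if $K$ is finite.
\end{thm}

In \cite{BDLZ25}, the asymptotic bounds of
Theorems~\ref{thm:collectivestrength} and~\ref{thm:collectiveprank} are
proved with $m^3$ in place of the factor $m$. The case $r=0$ of all these
theorems is trivial: rank zero means linear dependence, which is a closed
condition and does not depend on the field. From now on we take
$r\geq 1$.

The following complement is not used in the proofs of the theorems.

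\begin{prop}\label{prop:Lower}
\begin{enumerate}
\item For every $m$ there is an $m$-tuple $\ul{t}$ of tensors over $\QQ$
with $\prk_{\QQ}(\ul{t})=m$ and $\prk_{\ol{\QQ}}(\ul{t})\leq 1$.
\item Let $d\geq 3$, let $p$ be a prime, and let
$K:=\mathbb{F}_p(z_1,z_2,\ldots)$. There is a real number $\theta<p$
such that for every $h\geq 1$ some tensor $t$ over $K$ satisfies
\[ \prk_K(t)=p^h \quad\text{and}\quad \prk_{\ol{K}}(t)\leq d\,\theta^h. \]
As a form of degree $d$, it satisfies $s_K(t)\geq 2^{-d}p^h$ and
$s_{\ol{K}}(t)\leq d\,\theta^h$. For $p=2$ one can take
$\theta\leq(3d)^{1/d}$.
\end{enumerate}
\end{prop}

So the factor $m$ in Theorem~\ref{thm:collectiveprank} is needed, and
the exponent $d-1$ cannot be lowered below $d/\log_2(3d)$. Taking
$p>d\geq3$ shows that the bound in Theorem~\ref{thm:strength} cannot be
made linear, which answers a question in \cite[\S1.4]{BDLZ25}.

\subsection{Proof overview}\label{ssec:Overview}

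As in \cite{BDLZ25}, two standard reductions leave us with
Theorem~\ref{thm:collectiveprank} over a large field. Say $m=1$. Take
$n=r+1$ generic vectors in each of $V_1,\ldots,V_{d-1}$ and insert them
into $t$ in all $n^{d-1}$ possible ways. If $t$ has partition rank at
most $r$, then the resulting linear forms on $V_d$ span a space of
dimension at most $rn^{d-2}$. So they are linearly dependent, and this
property survives limits. Now specialise the vectors to a $K$-point
where the dependence is nontrivial, and add $v_j$ to one vector in each
$V_j$. The multilinear part of the dependence is then a short
decomposition of $t$ over $K$.

The idea of shifting an identity and extracting a multilinear component
comes from \cite{BDE19,BDLZ25}. Differentiating a rational formula for a
matrix of known rank is central to the work of Cohen--Moshkovitz
\cite{CM23} and Moshkovitz--Zhu \cite{MZ22,MZ26}. Independence of the
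values of a multilinear map also underlies the complete subspaces
studied in \cite{Qia23,CY25}.

What we add is the choice of identity. The proof in \cite{BDLZ25} obtains
a non-explicit polynomial equation from a dimension count. To solve it
for $t$, it uses an embedding theorem for subvarieties of polynomial
functors, a description of covariants, and an induction on the degree of
the equation. Finite fields require a further estimate for that degree.
Our identity is a linear relation from the outset, and its coefficients
are minors, so none of these steps is needed.

\section{Preliminaries}

The two reductions in this section are well known and are also used in
\cite{BDLZ25}. We include their proofs.

\subsection{From partition rank to strength}\label{ssec:Polar}

For a form $f$ of degree $d$, let $\tilde f$ be the $[d]$-linear
component of $f(v_1+\cdots+v_d)$. In terms of directional derivatives,
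$\tilde f=\partial_{v_1}\cdots\partial_{v_d}f$, and we have
$\tilde f(x,\ldots,x)=d!\,f(x)$.

\begin{prop}\label{prop:Sym}
Put $\ul{t}:=(\tilde f_1,\ldots,\tilde f_m)$. Then
$\ul{\prk}(\ul{t})\leq 2^d\,\ul{s}(\ul{f})$. If $d!\neq0$ in $K$, then
also $s_K(\ul{f})\leq\prk_K(\ul{t})$. Hence
Theorem~\ref{thm:collectivestrength} follows from
Theorem~\ref{thm:collectiveprank}.
\end{prop}

\begin{proof}
If $f=ab$, then
$\tilde f=\sum_{|I|=\deg a}\tilde a(v_I)\,\tilde b(v_{I^c})$. So over
$\ol{K}$ the linear map $f\mapsto\tilde f$ sends tuples of strength at
most $r$ to tuples of partition rank at most $2^dr$. Taking closures
gives the first inequality. For the second, put $v_1=\cdots=v_d=x$ in a
decomposition of $\sum_i\gamma_i\tilde f_i$ and divide by $d!$.
\end{proof}

\subsection{Finite field extensions}

\begin{prop}\label{prop:FieldExtension}
If $L$ is an extension of $K$ of finite degree $e$, then every tuple
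$\ul{t}$ of tensors over $K$ satisfies
$\prk_K(\ul{t})\leq e\prk_L(\ul{t})$.
\end{prop}

\begin{proof}
Let $\sum_i\gamma_it_i=\sum_sa_sb_s$ be a shortest decomposition over
$L$, scaled so that some $\gamma_i$ equals $1$. Choose a $K$-basis
$\omega_1,\ldots,\omega_e$ of $L$ and a $K$-linear map $\lambda:L\to K$
with $\lambda(1)=1$. Write $a_s=\sum_l\omega_la_{sl}$ with
$a_{sl}\in K[v]$. Applying $\lambda$ to all coefficients gives
$\sum_i\lambda(\gamma_i)t_i=\sum_{s,l}a_{sl}\,\lambda(\omega_lb_s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:collectiveprank}}\label{sec:Main}

Put $n:=r+1$ and $k:=d-1$. For $j\in[k]$ and $l\in[n]$, let $u_{j,l}$ be
a vector of $\dim V_j$ new variables, and write $u$ for all of these
variables together. For $I\subseteq[k]$ and $\beta\in[n]^I$, put
$u_\beta:=(u_{j,\beta_j})_{j\in I}$. A vector with first index $j$ is
always inserted in the place of $v_j$.

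Let $M$ be the matrix over $K[u]$ whose $mn^k$ columns are the
coefficient vectors of the following linear forms in $v_d$:
\[ t_i(u_\alpha,v_d),\qquad i\in[m],\ \alpha\in[n]^k. \]

\begin{lm}\label{lm:Dependent}
If $\ul{\prk}(\ul{t})\leq r$, then the columns of $M$ are linearly
dependent over $K(u)$.
\end{lm}

\begin{proof}
The conclusion says that every minor of $M$ of size $mn^k$ is the zero
polynomial in $u$. This is a Zariski-closed condition on $\ul{t}$, and
it is unaffected by extending $K$. So we may assume that $K=\ol{K}$ and
that some $t=\sum_i\gamma_it_i$ with $\gamma\neq0$ has a decomposition
\eqref{eq:Prk}. Then
\[ t(u_\alpha,v_d)=\sum_{s=1}^r a_s(u_{\alpha|_{I_s}})\,
b_s(u_{\alpha|_{[k]\setminus I_s}},v_d). \]
In the $s$-th term, the first factor is a scalar in $K(u)$. Since
$I_s\neq\emptyset$, the second factor takes at most $n^{k-1}$ values as
$\alpha$ varies. So the $n^k$ forms $t(u_\alpha,v_d)$ lie in a
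$K(u)$-space of dimension at most $rn^{k-1}<n^k$. If $(c_\alpha)$ is a
nontrivial relation among them, then $(\gamma_ic_\alpha)$ is a
nontrivial relation among the columns of $M$.
\end{proof}

\begin{lm}\label{lm:Extract}
Suppose that polynomials $c_{i,\alpha}\in K[u]$ satisfy
\begin{equation}\label{eq:Relation}
\sum_{i\in[m]}\ \sum_{\alpha\in[n]^k}
c_{i,\alpha}(u)\,t_i(u_\alpha,v_d)=0,
\end{equation}
and that they do not all vanish at the $K$-point $w=(w_{j,l})$. Then
$\prk_K(\ul{t})\leq m(n+1)^k$.
\end{lm}

\begin{proof}
Let $\one:=(1,\ldots,1)$. After renumbering $u_{j,1},\ldots,u_{j,n}$ for
each $j$, we may assume that the scalars $\gamma_i:=c_{i,\one}(w)$ are
not all zero. Let $J\subseteq K[v]$ be the ideal generated by the
polynomials
\begin{equation}\label{eq:Generators}
t_i(w_\beta,v_{I^c}),\qquad
i\in[m],\quad\emptyset\neq I\subseteq[k],\quad\beta\in[n]^I.
\end{equation}
This list has $m((n+1)^k-1)$ entries. Each is $I^c$-linear for its own
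$I$, and $I^c$ is a nonempty proper subset of $[d]$.

In \eqref{eq:Relation}, substitute
\[ u_{j,1}:=w_{j,1}+v_j\quad\text{and}\quad
u_{j,l}:=w_{j,l}\ \text{ for } l>1\qquad(j\in[k]). \]
By multilinearity, $t_i(u_\alpha,v_d)$ becomes
$\sum_I t_i(w_{\alpha|_I},v_{I^c})$, where $I$ runs over the subsets of
$[k]$ that contain $\{j\mid\alpha_j\neq1\}$. All terms with
$I\neq\emptyset$ lie in $J$. The term with $I=\emptyset$ occurs only for
$\alpha=\one$, and it equals $t_i$. Furthermore, $c_{i,\one}(u)$ becomes
$\gamma_i+h_i$, where $h_i\in K[v]$ has no constant term. Therefore
\[ \sum_i(\gamma_i+h_i)\,t_i=\sum_g q_g\,g \]
for some $q_g\in K[v]$, where $g$ runs over the list
\eqref{eq:Generators}.

Now take $[d]$-linear components. On the left we get
$\sum_i\gamma_it_i$. On the right, an $I^c$-linear generator $g$
contributes its product with the $I$-linear component of $q_g$. This is
a decomposition as in \eqref{eq:Prk}, over $K$, with one term for each
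generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collectiveprank}]
Assume first that $|K|\geq mn^k$. By Lemma~\ref{lm:Dependent}, $M$ has
rank $\rho<mn^k$. Let $\Delta\in K[u]$ be a nonzero $\rho\times\rho$
minor, with $\Delta:=1$ if $\rho=0$. The columns used in $\Delta$ form a
basis of the column space, and there is at least one further column. By
Cramer's rule, its coordinates in this basis lie in $\Delta^{-1}K[u]$.
Multiplying by $\Delta$ gives a relation \eqref{eq:Relation} in which one
coefficient equals $\Delta$.

The entries of $M$ have degree at most $1$ in each variable. So $\Delta$
has degree at most $\rho<|K|$ in each variable, and hence it is nonzero
at some $K$-point. Lemma~\ref{lm:Extract} now gives
$\prk_K(\ul{t})\leq m(r+2)^{d-1}$.

If $|K|<mn^k$, then apply the above to the extension of $K$ of degree
$e$ and use Proposition~\ref{prop:FieldExtension}. Finally,
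$e\leq\lceil\log_2(m(r+1)^{d-1})\rceil\ll_d\log(r+m)$.
\end{proof}

By Proposition~\ref{prop:Sym}, this also proves
Theorems~\ref{thm:collectivestrength} and~\ref{thm:strength}.

\section{Proof of Theorem~\ref{thm:Df}}

To obtain a subalgebra instead of an ideal, we replace $M$ by a Jacobian
matrix. The generators are contractions of $\tilde f$, as in
\cite{BDLZ25}. We save a factor $r$ merely by not counting the
contractions that are constants.

\begin{proof}[Proof of Theorem~\ref{thm:Df}]
By Proposition~\ref{prop:Sym}, the tensor $t:=\tilde f$ has border
partition rank at most $R:=2^dr$. Put $n:=2R+1$. Introduce vectors
$u_{j,l}$ as in \S\ref{sec:Main}, now for all $j\in[d]$ and $l\in[n]$,
and set $y_\alpha:=t(u_\alpha)\in K[u]$ for $\alpha\in[n]^d$.

The Jacobian matrix of the $y_\alpha$ has rank $\rho<n^d$. Indeed, this
is a closed condition on $t$, so it suffices to check it for
$t=\sum_{s=1}^Ra_sb_s$ over $\ol{K}$. In that case all gradients
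$\nabla y_\alpha$ lie in the $\ol{K}(u)$-span of the gradients of the
polynomials $a_s(u_{\alpha|_{I_s}})$ and $b_s(u_{\alpha|_{I_s^c}})$.
There are at most $2Rn^{d-1}<n^d$ such polynomials.

Assume for now that $|K|\geq n^d$, and let $\Delta$ be a nonzero
$\rho\times\rho$ minor of the Jacobian matrix. It has degree at most
$\rho$ in each variable, so $\Delta(w)\neq0$ for some $K$-point $w$.
After renumbering, $y_\one$ is not among the $\rho$ functions selected by
$\Delta$. Let $z_1,\ldots,z_\rho$ be the differences
$y_\alpha-y_\alpha(w)$ for the selected functions. Let
$z_{\rho+1},z_{\rho+2},\ldots$ be the coordinates of $u-w$ that
correspond to the variables not selected by $\Delta$. The Jacobian
determinant of $z$ at $w$ is $\pm\Delta(w)$. So $K[[u-w]]=K[[z]]$ by the
formal inverse function theorem, and $y_\one=\Phi(z)$ for a power series
$\Phi$ over $K$.

We have $\nabla y_\one=\sum_l(\partial\Phi/\partial z_l)\nabla z_l$.
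Over the fraction field of $K[[z]]$, the $\nabla z_l$ are linearly
independent, and $\nabla y_\one$ lies in the span of the first $\rho$ of
them. Hence $\partial\Phi/\partial z_l=0$ for $l>\rho$. Since
$1,\ldots,d$ are nonzero in $K$, the terms of $\Phi$ of degree at most
$d$ involve only $z_1,\ldots,z_\rho$.

For all $j\in[d]$, substitute $u_{j,1}:=w_{j,1}+x$, and
$u_{j,l}:=w_{j,l}$ for $l>1$. Then $y_\one$ becomes a polynomial in $x$
whose degree-$d$ component is $d!\,f$. Every $z_l$ becomes a polynomial
without constant term. By multilinearity, each of $z_1,\ldots,z_\rho$
becomes a sum of some of the forms
\[ g_\beta:=t(w_\beta,x,\ldots,x)
=(d-|I|)!\,\Bigl(\prod_{j\in I}\partial_{w_{j,\beta_j}}\Bigr)f\in D(f),
\]
where $\emptyset\neq I\subsetneq[d]$ and $\beta\in[n]^I$. Comparing
degree-$d$ components in $y_\one=\Phi(z)$ shows that $f$ is a polynomial
in the $g_\beta$. Their number is $(n+1)^d-n^d-1\ll_d r^{d-1}$.

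If $|K|<n^d$, then carry this out over an extension $L$ of degree
$e\ll_d\log(r+1)$ with $|L|\geq n^d$. Each $g_\beta\in L\otimes_KD(f)$
is an $L$-linear combination of $e$ elements of $D(f)$. So $f$ is a
polynomial over $L$ in $\ll_d er^{d-1}$ elements of $D(f)$. Applying a
$K$-linear map $\lambda:L\to K$ with $\lambda(1)=1$ to its coefficients
gives such a polynomial over $K$.
\end{proof}

\section{Proof of Proposition~\ref{prop:Lower}}

Both examples are multiplication tensors of field extensions. The upper
bound in part (2) is the monomial count from the solution of the cap set
problem \cite{EG17}; see \cite{BCC17} for its formulation in terms of
tensors.

\begin{proof}[Proof of Proposition~\ref{prop:Lower}]
Let $L$ be a finite extension of $K$ and let $\lambda:L\to K$ be a
nonzero $K$-linear map. Consider the tensor
$t_\lambda:=\lambda(v_1\cdots v_d)$ on $V_1=\cdots=V_d=L$. We claim that
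$\prk_K(t_\lambda)=[L:K]$. Expanding in the coordinates of $v_1$ gives
the inequality $\leq$. Suppose that \eqref{eq:Prk} holds with $r<[L:K]$.
For $j=1,\ldots,d-1$ in turn, choose a nonzero $w_j\in L$ such that
$a_s(w_{I_s})=0$ whenever $\max I_s=j$. This is possible because it
imposes at most $r$ linear conditions on $w_j$. Then $\lambda$ vanishes
on $w_1\cdots w_{d-1}L=L$, a contradiction.

For (1), take a number field $L$ of degree $m$ and a basis
$\lambda_1,\ldots,\lambda_m$ of its dual over $\QQ$, and put
$t_i:=t_{\lambda_i}$. The claim gives $\prk_\QQ(\ul{t})=m$. An embedding
$\sigma:L\to\ol{\QQ}$ is a $\ol{\QQ}$-linear combination of the
$\lambda_i$. The corresponding combination of the $t_i$ is
$\sigma(v_1)\cdots\sigma(v_d)$.

For (2), take $L:=K(z_1^{1/p},\ldots,z_h^{1/p})$ and $t:=t_\lambda$ for
any $\lambda\neq0$. The claim gives $\prk_K(t)=p^h$. On the other hand,
\[ \ol{K}\otimes_KL\cong\ol{K}[y_1,\ldots,y_h]/(y_1^p,\ldots,y_h^p). \]
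If a product of $d$ monomials is nonzero in this algebra, then one of
them has degree at most $(p-1)h/d$. Let $B$ be the number of basis
monomials of degree at most $(p-1)h/d$. In the monomial basis, every
term of $t$ is divisible by one of $dB$ coordinates, so
$\prk_{\ol{K}}(t)\leq dB$. Summing $\xi^{\deg\mu-(p-1)h/d}$ over all
basis monomials $\mu$ shows that, for $0<\xi\leq1$,
\[ B\leq\varphi(\xi)^h,\quad\text{where}\quad
\varphi(\xi):=\xi^{-(p-1)/d}(1+\xi+\cdots+\xi^{p-1}). \]
Let $\theta$ be the minimum of $\varphi$ on $(0,1]$. Since
$\varphi(1)=p$ and $\varphi'(1)=p(p-1)(\frac12-\frac1d)>0$, we have
$\theta<p$. For $p=2$ we have
$\theta\leq\varphi(1/d)=d^{1/d}(1+1/d)\leq(3d)^{1/d}$.

Finally, $s_{\ol{K}}(t)\leq\prk_{\ol{K}}(t)$ by definition, and taking
$[d]$-linear components in a strength decomposition of $t$ gives
$\prk_K(t)\leq2^ds_K(t)$.
\end{proof}

\begin{re}
For $d=3$, part (2) is incompatible with the linear bound for slice rank
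in terms of geometric rank that is stated for arbitrary fields in
\cite[Theorem 4.5]{Che26}. The proof given there uses
\cite[Lemma 4.3]{Che26}, which asserts that the heights of a homogeneous
ideal on the generic and special fibres over a Cohen ring differ by at
most one. This fails for the ideal $(pX_1,pX_2)$.
\end{re}

\end{document}
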